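\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\De{\Delta}
\def\la{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\d{\partial}
\def\A{{\cal A}}
\def\U{{\cal U}}
\def\I{{\cal I}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\br{\mathbf{r}}
\def\diag{{\rm diag}}
\def\Spec{{\rm Spec}\,}

\title{On the number of solutions of generic matrix equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small Consider a system of noncommutative Laurent polynomial equations in invertible $n\times n$ matrices,
with prescribed monomials and generic matrix coefficients. This paper gives explicit formulas for the number
of its solutions and, if there are fewer equations than unknowns, for the Euler characteristic of the
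solution set. For $n=1$, these are the numbers found by Bernstein and Khovanskii. In general, the support
function of the Newton polytope is replaced by a determinant of order $2n$, and the space of covectors by a
cone of Knutson--Tao hives. The proof uses localization on a toroidal compactification of the graph of matrix
multiplication.}
\bigskip

\section{Introduction}

Let $G=GL_n(\C)$, and let $x_1,\ldots,x_d$ be unknown elements of $G$. A {\em monomial} of length $k\ge0$ is
an expression
$$c_0\,x_{j_1}^{\varepsilon_1}\,c_1\,x_{j_2}^{\varepsilon_2}\cdots x_{j_k}^{\varepsilon_k}\,c_k,
\qquad \varepsilon_p=\pm1,$$
whose coefficients $c_p$ are $n\times n$ matrices. The sequence of its {\em letters}
$x_{j_p}^{\varepsilon_p}$ is its {\em word}. Words need not be reduced. Consider a system
$$f_1=\ldots=f_m=0, \eqno(1)$$
where each $f_i$ is a sum of at least two monomials with prescribed words. Repeated words are allowed, and
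every unknown is assumed to occur. The system is {\em generic} if the collection of all its coefficients is
generic. Its solution set $Z\subset G^d$ is then empty or smooth of dimension $(d-m)n^2$.

For $n=1$, the basic invariants of $Z$ are classical.

\begin{thm}{\em\cite{Be,Kh}}\label{t.bernstein}
Let $n=1$, and let $P_i$ be the Newton polytope of $f_i$. If $m=d$, then $Z$ consists of $d!\,V(P_1,\ldots,P_d)$
points, where $V$ is the mixed volume. For any $m$, the Euler characteristic of $Z$ is the degree $d$ term of
$\prod_i P_i/(1+P_i)$, where a product of $d$ polytopes stands for $d!$ times their mixed volume.
\end{thm}

Kazarnovskii \cite{Kaz} and Brion \cite{Br1} extended the first formula to generic hyperplane sections of
reductive groups, and Kiritchenko \cite{Ki1,Ki2} extended the second. Their results do not apply to (1),
because the $n^2$ entries of a matrix equation are very special hyperplane sections. For instance, the
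equation $xcx=c'$ has $2^n$ solutions, while $n^2$ generic quadrics meet in $2^{n^2}$ points. Exact counts are
known for equations that reduce to an eigenvalue problem. The main example goes back to Sylvester: the
generic one-sided equation $c_kx^k+\ldots+c_1x+c_0=0$ has $\binom{kn}{n}$ solutions (see \cite{Bo}). Some
two-sided quadratic equations in $2\times2$ matrices are studied in \cite{Bo}, and existence theorems are
proved in \cite{NT}. I do not know of an earlier formula that covers all systems (1) for any $n\ge2$.

The answer is built from the following data, which are defined precisely in Subsections \ref{ss.hives} and
\ref{ss.label}. To a monomial of length $k$ we attach a $(k+1)$-gon. Its sides stand for the $k$ letters and
for their product. A {\em relation} is a list of sides. There is one relation for each equation, and one for
each repeated occurrence of an unknown. A {\em hive} is a discretely concave function on the polygons. Its
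slopes along a side play the role of the logarithms of the singular values of the corresponding matrix. We
cut certain faces of the cone of hives into {\em chambers} $K$, on which the slopes in every relation have a
fixed order. Each chamber has a rational function $\gamma_K$, the Laplace transform of its dual cone, and
finitely many {\em labellings} $I$ by subsets of $[n]=\{1,\ldots,n\}$. A labelling determines a vector $z_I$, a
list $\Theta_I$ of roots, and a sequence of pairs $(u_l,v_l)$ for every relation, one pair for each slope, in
decreasing order of slopes. All these depend linearly on auxiliary variables $a_{p,s}$.

Denote by $\sigma_l$ the $l$-th elementary symmetric polynomial, with $\sigma_0=1$ and $\sigma_l=0$ for
$l<0$. Put
$$\Phi(u,v)=\det\begin{pmatrix}\sigma_{j-i}(v_1,\ldots,v_{j-1})\\ \sigma_{j-i}(u_1,\ldots,u_{j-1})\end{pmatrix},$$
where each of the two blocks has rows $i=1,\ldots,n$ and columns $j=1,\ldots,2n$. Denote by $\Phi_R$ the value
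of $\Phi$ on the sequence of pairs of a relation $R$.

\begin{thm}\label{t.count}
If $m=d$, then the number of solutions in $G^d$ of a generic system {\em(1)} is equal to
$$\sum_{(K,I)}\frac{\gamma_K(z_I)}{\prod_{\theta\in\Theta_I}\theta}\ \prod_R\Phi_R. \eqno(2)$$
The sum is taken over all labelled chambers, and the last product over all relations. In particular, the sum
does not depend on the variables $a_{p,s}$.
\end{thm}

Isolated solutions of a square system survive small perturbations. Hence, (2) is also the sharp upper bound
for the number of isolated invertible solutions of (1) with arbitrary coefficients. The case $n=2$ counts the
complex solutions of generic two-sided quaternionic equations.

For $n=1$, we have $\Phi=u_1-v_1$, which is the largest slope, that is, the support function of the Newton
polytope of the relation. Then (2) is the usual expression of a mixed volume as a sum over the cones of a fan.
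For general $n$, an equation enters the answer through the $2n-1$ largest singular values of its monomials.

There is a similar formula for the Euler characteristic. For $J=\{j_1<\ldots<j_r\}\subset[N]$, put
$$\om_J(w_1,\ldots,w_N)=\binom Nr^{-1}\sum_{\xi}
\frac{\prod_{i=1}^r\Bigl(\prod_{l<j_i}(w_l-\xi_i)\prod_{l>j_i}(1+w_l-\xi_i)\Bigr)}
{\prod_{i<i'}(\xi_i-\xi_{i'})(1+\xi_{i'}-\xi_i)}, \eqno(3)$$
where $\xi$ runs over the ordered $r$-tuples of distinct variables among $w_1,\ldots,w_N$. This is a
polynomial (see Lemma \ref{l.cells}). For a relation $R$ with $N$ pairs, put
$\Psi_R=\sum\om_{J'}(-v)\,\om_J(u)$, the sum being taken over all ordered pairs of disjoint $n$-element subsets
$J',J\subset[N]$.

\begin{thm}\label{t.euler}
For any $m$, the sum
$$\sum_{(K,I)}\gamma_K(z_I)\prod_{\theta\in\Theta_I}\frac{1+\theta}{\theta}\ \prod_R\Psi_R \eqno(4)$$
is a polynomial in the variables $a_{p,s}$. Its constant term is the topological Euler characteristic of the
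solution set of a generic system {\em(1)}.
\end{thm}

The same proof works for rectangular equations and for arbitrary representations of $G$ (see the end of Section
\ref{s.proof}). In that form, the theorems also cover the complete intersections in $GL_n$ considered in
\cite{Ki2}. Two limitations should be noted. The sums (2) and (4) involve cancellations, so they are not positive
counting rules. Also, the treatment of products of matrices is specific to $GL_n$.

The proof has two independent parts. Section \ref{s.comp} deals with multiplication. It constructs a toroidal
compactification of the space of polygons and finds all its torus fixed points. The compactification is a variant
of Lafforgue's compactification of $PGL_n^3/PGL_n$ \cite{La}. It is built here directly from the coordinates of
Fock and Goncharov \cite{FG} and the rhombus monomials of Goncharov and Shen \cite{GS} (see also \cite{Kam}).
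Section \ref{s.chern} deals with addition. It shows that near a fixed point the Chern class of the universal
system splits into a product. This is close in spirit to Brion's description of the behaviour of Bruhat cells at
infinity \cite{Br3}. The two parts are combined in Section \ref{s.proof}.

\section{Preliminaries}
Subsections \ref{ss.hives} and \ref{ss.label} define the terms of (2) and (4). Subsection \ref{ss.csm} lists the
known facts about Chern classes that are used in the proof.

\subsection{Hives}\label{ss.hives}
For each monomial of length $k\ge1$, take a separate polygon with vertices $0,1,\ldots,k$. Its {\em cells} are
the triangles $\{0,r-1,r\}$, $2\le r\le k$. If $k=1$, the polygon is a segment and is its own cell. Denote by $V$
the set of vertices of all polygons.

A {\em node} is a formal sum $\nu=\sum\nu_p\bp$ of the vertices of one cell, with nonnegative integer
coefficients of total $n$. Two nodes are {\em adjacent} if they lie in a common cell and differ by $\bp-\bq$.
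This subdivides each triangular cell into $n^2$ small triangles. Let $H$ be the space of real functions $h$ on
the nodes that vanish at the node $n\mathbf 0$ of each polygon. The integer-valued functions form a lattice in $H$.

Let $\mu$ be a sum of $n-2$ vertices of a cell (repetitions allowed), and let $p,q,r$ be distinct vertices of
that cell. Consider the linear forms
\begin{align*}
\delta(h)&=2h(\mu+\bp+\bq)-h(\mu+2\bp)-h(\mu+2\bq),\\
\rho(h)&=h(\mu+\bp+\bq)+h(\mu+\bp+\br)-h(\mu+2\bp)-h(\mu+\bq+\br).
\end{align*}
Call $\delta$ a {\em second difference}; it is also defined when the cell is a segment. Call $\rho$ a
{\em rhombus of type $p$}. Its four nodes span two small triangles, and the first two nodes form its
{\em short diagonal}. Two rhombi that share a small triangle form a trapezoid, and their sum is the second
difference along its long side.

The cone $C\subset H$ of {\em hives} \cite{KT} is given by all the inequalities $\delta\ge0$, $\rho\ge0$. Call a
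face $F$ of $C$ {\em simple} if no second difference vanishes identically on $F$. A rhombus that vanishes on $F$
is called {\em flat}. The flat rhombi of a simple face do not overlap, and they cut out the linear span of the
face. For a triangle, simple faces correspond to the simply degenerate honeycombs of \cite{KT}, or to the types of
nodal plane tropical curves.

\begin{lemma}\label{l.flat}
The flat rhombi of a simple face form a basis of the lattice of integer linear forms vanishing on this face.
\end{lemma}
\begin{proof}
Treat the cells $\{p,q,r\}=\{0,r-1,r\}$ in order of increasing $r$, and call $\nu_r$ the height of a node. Each
rhombus contains exactly one small triangle of the form $\{\nu,\nu-\br+\bp,\nu-\br+\bq\}$. Call $\nu$ its leading
node. It has positive height, so it does not belong to an earlier cell. Different flat rhombi have different
leading nodes, since they do not overlap.

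The other nodes of a rhombus are lower than its leading node, except for at most one neighbor of the same height.
Two flat rhombi cannot be such that each contains the leading node of the other as this neighbor: they would have
the same $\mu$ and would overlap. The nodes of a given height form a path, so there are no longer cycles either.
Thus the nodes can be ordered so that the leading node of each flat rhombus comes after its other nodes. Since
leading nodes have coefficients $\pm1$, the flat rhombi are part of a lattice basis.
\end{proof}

An {\em edge} is an oriented side of a polygon. The edge of the $p$-th letter of a monomial is $(p-1,p)$ if
$\varepsilon_p=1$, and $(p,p-1)$ if $\varepsilon_p=-1$. The edge of the whole monomial is $(0,k)$. A monomial of
length zero gets a formal {\em empty edge}. The {\em relations} are the following lists of edges.
\begin{itemize}
\item For each equation, the list of the edges of its monomials.
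\item For each unknown and each of its occurrences but the first, the pair formed by the edges of this occurrence
and of the first one.
\end{itemize}
If the system has $E$ letters, then there are $E-d+m$ relations.

For an edge $e=(p,q)$, put $\nu^j=(n-j)\bp+j\bq$. The {\em slopes} of $e$ are the forms
$\la^e_j(h)=h(\nu^j)-h(\nu^{j-1})$, $j=1,\ldots,n$. On $C$ they satisfy $\la^e_1\ge\ldots\ge\la^e_n$. An empty edge
has $n$ zero slopes. The {\em cutting forms} are the slopes of all nonempty edges, and the differences
$\la^e_i-\la^{e'}_j$ for distinct nonempty edges $e,e'$ of one relation. Their kernels subdivide $C$ into a fan
$\Sigma$. The cones of $\Sigma$ contain no lines, because a function that is affine on the cells and has zero slopes
is zero. A {\em chamber} is a cone of $\Sigma$ that has full dimension in a simple face.

For a chamber $K$, let $K^\vee$ be its dual cone in the dual of the span of $K$. For $z$ in the relative interior of
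$K$, put
$$\gamma_K(z)=\int_{K^\vee}e^{-\chi(z)}\,d\chi,$$
where the dual lattice has covolume $1$. If $K^\vee$ is simplicial with generators $\chi_i$, then
$\gamma_K=|\det(\chi_i)|/\prod\chi_i$. Triangulating $K^\vee$ without new rays, we see that $\gamma_K$ is a rational
function with poles only along the facets of $K$.

\subsection{Labellings}\label{ss.label}
A {\em labelling} $I$ of a simple face $F$, or of any of its chambers, assigns to every node $\nu$ and vertex $p$ a
subset $I_p(\nu)\subset[n]$ with $\nu_p$ elements. For adjacent nodes $\nu,\nu'$ we require the following.
\begin{itemize}
\item If $\nu_p<\nu'_p$, then $I_p(\nu)\subset I_p(\nu')$.
\item If $\nu_p=\nu'_p$, then $I_p(\nu)\ne I_p(\nu')$ exactly when $\nu\nu'$ is the short diagonal of a flat rhombus
of type $p$.
\end{itemize}
Introduce variables $a_{p,s}$, where $p\in V$ and $s\in[n]$. The vector $z_I$ is the function
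$$z_I(\nu)=\sum_p\sum_{s\in I_p(\nu)}a_{p,s}-\sum_{s=1}^na_{0,s},$$
where $0$ is the initial vertex of the polygon that contains $\nu$.

For every vertex $p$, fix a side through $p$, called its {\em initial side}. Along this side the sets $I_p$ form a
chain $\{s_1\}\subset\{s_1,s_2\}\subset\ldots$. For $0<i<n$, the nodes with $\nu_p=i$ form a path around $p$ that
starts on the initial side. Each time such a path crosses a flat rhombus of type $p$, one element $s$ of $I_p$ is
replaced by another element $s'$. The list $\Theta_I$ consists of the forms $a_{p,s_i}-a_{p,s_j}$ for all $p$ and
$i<j$, and of one form $a_{p,s'}-a_{p,s}$ for each flat rhombus.

To the slope $\la^e_j$ of an edge $e=(p,q)$ assign the pair $(u,v)=(a_{q,s},a_{p,s'})$, where
$$\{s\}=I_q(\nu^j)\setminus I_q(\nu^{j-1}),\qquad \{s'\}=I_p(\nu^{j-1})\setminus I_p(\nu^j).$$
Thus $\la^e_j(z_I)=u-v$. To each slope of an empty edge assign $(0,0)$. Given a chamber $K$ and a relation $R$,
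arrange all slopes of all edges of $R$ in decreasing order on $K$. The assigned pairs form the sequence
$(u_1,v_1),\ldots,(u_N,v_N)$ used in $\Phi_R$ and $\Psi_R$. Ties occur only between slopes of empty edges, so they do
not affect this sequence.

\begin{lemma}\label{l.nonzero}
The flat rhombi vanish at $z_I$. The other rhombi, the second differences and the cutting forms take nonzero values
at $z_I$. In particular, $\gamma_K(z_I)$ is defined.
\end{lemma}
\begin{proof}
Let $\rho$ be a rhombus of type $p$. The sets $I_p$ at its nodes are $S^-\subset S,S'\subset S^+$, with $S,S'$ on the
short diagonal. If $\rho$ is not flat, then $S=S'$, and the variables of the vertex $p$ contribute to $\rho(z_I)$ a
difference of two distinct variables. The same argument applies to a second difference.

If $\rho$ is flat, then $S\cap S'=S^-$ and $S\cup S'=S^+$, so the contribution of $p$ is zero. For another vertex $q$ of
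the cell, $\nu_q$ is constant on two opposite sides of $\rho$. Since flat rhombi do not overlap, $I_q$ is constant on
each of these sides, and the contribution of $q$ is zero too.

Finally, the value of a slope at $z_I$ involves exactly the two vertices of its edge, and distinct nonempty edges of a
relation have distinct sets of vertices.
\end{proof}

{\bf Example.} Let $n=2$, and take the equation $c_0xc_1+c_2=0$. The only simple face is $C=\{\la_1\ge\la_2\}$. It has
three chambers and four labellings. The last column of $\Phi$ vanishes except on the chamber $\la_2\ge0$, where
$\gamma_K=1/(\la_2(\la_1-\la_2))$. So (2) is the sum of
$$\frac{u_1^2(u_2-v_1)+v_1^2(u_1-v_2)}{(u_1-v_1-u_2+v_2)(u_1-u_2)(v_2-v_1)}$$
over the permutations of $u_1,u_2$ and of $v_1,v_2$. For $\{u_1,u_2\}=\{0,1\}$ and $\{v_1,v_2\}=\{0,3\}$, three terms
vanish and the fourth equals $1$, as expected.

\subsection{Equivariant Chern--Schwartz--MacPherson classes}\label{ss.csm}
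Let a torus $T$ act on a variety $X$. To each invariant constructible function $\varphi$ there corresponds a class
$c_*(\varphi)$ in the equivariant Borel--Moore homology of $X$ \cite{Oh}. We write $c_*(W)$ for the class of the
indicator function of $W$. The following facts will be used.

(a) The map $c_*$ is linear. It commutes with proper direct images, external products and \'etale inverse images. For
irreducible $W$, the top-dimensional term of $c_*(W)$ is $[\overline W]$. If $X$ is smooth and $D$ is an invariant divisor
with simple normal crossings, then $c_*(X\setminus D)=c(T_X(-\log D))\cap[X]$.

(b) After the nonzero characters of $T$ are inverted, every equivariant class on $X$ is the direct image of a unique class
on $X^T$ \cite{EG}. Let $X^T$ be finite, and let $P$ be a projective $T$-variety. Then a class on $X\times P$ is the sum
of its {\em local terms}, which are localized classes on the sets $\{y\}\times P$, $y\in X^T$. A local term can be
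computed in any invariant open or \'etale neighborhood of $y$.

(c) Let $X_K$ be the affine toric variety of a cone $K$, taken in the span of $K$. Let $T$ act on it so that the monomial
corresponding to $\chi\in K^\vee$ is multiplied by the character $\chi(z)$, and suppose that no facet form vanishes at $z$.
Then the class $c_*$ of the open orbit is $[X_K]$, because the logarithmic tangent bundle of a toric resolution is trivial.
Its local term at the fixed point is $\gamma_K(z)$ (see \cite{Br2}, Section 5).

(d) Let $\C^*$ act on $X$ commuting with $T$. Let $W\subset X$ be a smooth locally closed $T$-invariant subvariety, and let
$W_\tau$ be its translates. Let $\psi(x)$ be the integral, with respect to the Euler characteristic, of the indicator
function of $W_\tau$ over the closed ball of radius $\epsilon$ about $x$, where $0<|\tau|\ll\epsilon\ll1$. Then
$c_*(W)=c_*(\psi)$. This is Verdier's specialization theorem \cite{Ve}. It holds equivariantly because $T$ acts trivially on
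$\tau$. Indeed, take an equivariant log resolution of the closure of the family in $X\times\C$. Intersect the Chern class of
its logarithmic tangent bundle with a general fiber and with the zero fiber. The two results have the same image in $X$. The
first image is $c_*(W)$, and the second is $c_*(\psi)$ by A'Campo's formula.

\section{Compactification of the space of polygons}\label{s.comp}
For each polygon, take the quotient of $\{(g_0,\ldots,g_k)\in G^{k+1}\}$ by simultaneous left multiplication. Let $Y^\circ$
be the product of these quotients. For an edge $e=(p,q)$, put $y_e=g_p^{-1}g_q$. For an empty edge, put $y_e=1$. The edges of
the letters identify $Y^\circ$ with $G^E$.

The group $G^V$ acts transitively on $Y^\circ$: an element $(t_p)$ takes $g_p$ to $g_pt_p^{-1}$. Let $T\subset G^V$ be the
diagonal torus, with the basic characters $a_{p,s}$. Let $U\subset G$ be the upper unitriangular subgroup.

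\subsection{Coordinates}
Let $\nu$ be a node, and let $S=(S_p)$ be subsets of $[n]$ with $|S_p|=\nu_p$. Form a square matrix from the columns of the
matrices $g_p$ with numbers in $S_p$. Denote by $\De_\nu[S]$ its determinant divided by $\det g_0$. These functions have
distinct $T$-weights, and they form a basis of a $G^V$-module $M_\nu$. Up to a character, $M_\nu$ is a tensor product of
exterior powers, one for each vertex of the cell.

Write $\De_\nu$ for the function with $S_p=[\nu_p]$ for all $p$. For an integer form $\chi(h)=\sum\chi_\nu h(\nu)$, put
$\De^\chi=\prod\De_\nu^{\chi_\nu}$. Let $Y^\circ_0\subset Y^\circ$ be the open set where all $\De_\nu$ are nonzero. These
functions map $Y^\circ_0$ to the torus $\T$ whose characters are the integer forms on $H$.

On $Y_0^\circ$, take the span of the columns in $\De_\nu$ that come from the vertices other than $p$, and apply $g_p^{-1}$ to
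it. Let $W_p(\nu)\subset(\C^n)^*$ be the annihilator of the result. It has dimension $\nu_p$. Its Pl\"ucker coordinates are
the functions $\De_\nu[S]$ with $S_q=[\nu_q]$ for $q\ne p$. In particular, it lies in the big cell of the Grassmannian. For
adjacent nodes with $\nu_p<\nu'_p$, we have $W_p(\nu)\subset W_p(\nu')$. So along the initial side of $p$ these subspaces form
a flag in the big cell of the flag variety. Identify this cell with $U$.

\begin{lemma}{\em(cf. \cite{FG})}\label{l.coord}
These flags and the functions $\De_\nu$ give an isomorphism $Y^\circ_0\simeq U^V\times\T$.
\end{lemma}
\begin{proof}
The map is $U^V$-equivariant, so it suffices to show that every fiber of $Y^\circ_0\to\T$ is a single $U^V$-orbit. Put $g_0=1$.
The functions $\De_\nu$ on the side $\{0,1\}$ are, up to sign, the lower left minors of $g_1$. By the Bruhat decomposition, any
nonzero values of these minors determine a unique coset $Ug_1U$.

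Now let $g_0$ and $g_{r-1}$ be given. We find the columns of $g_r$ one by one. In the quotient of $\C^n$ by the first $l-1$
columns, the flags of $g_0$ and $g_{r-1}$ are opposite, since $\De_\nu\ne0$ for $\nu_r=l-1$. In a basis adapted to both flags,
the $n-l+1$ functions $\De_\nu$ of this cell with $\nu_r=l$ are nonzero multiples of the coordinates of the $l$-th column. So this
column exists and is unique modulo the preceding ones.
\end{proof}

For $0<i<n$, let $\d_{p,i}$ be the vector field that moves the $i$-th column of $g_p$ in the direction of the $(i+1)$-st. It comes
from the Lie algebra of $G^V$, and it annihilates $\De_\nu$ unless $i=\nu_p$. Fields at different vertices commute. Every
$\De_\nu[S]$ is obtained from $\De_\nu$ by applying such fields. For $0<\nu_p<n$, put
$\ell_p(\nu)=\d_{p,\nu_p}\De_\nu/\De_\nu$.

Let $\rho$ be a rhombus of type $p$ with short diagonal $\nu\nu'$. Let $\delta$ be the second difference centered at
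$\nu=\mu+\bp+\bq$ in the direction $\bp-\bq$. Then
$$\ell_p(\nu)-\ell_p(\nu')=\pm\De^{-\rho},\qquad \d_{q,\nu_q}\ell_p(\nu)=\pm\De^{-\delta}. \eqno(5)$$
Indeed, pass to the quotient by the $n-2$ columns prescribed by $\mu$. Let $b,b'$ be the next two columns of $g_p$. Both identities
become the relation $[bc][b'c']-[b'c][bc']=[bb'][cc']$ for vectors in a plane. In the first one, $c$ and $c'$ are the next columns
of $g_q$ and $g_r$. In the second one, they are the next two columns of $g_q$. Note also that $\d_{q,j}\ell_p(\nu)=0$ for $q\ne p$
and $j\ne\nu_q$.

\begin{lemma}\label{l.algebra}
Let $\A_C$ be the algebra generated by all $\De^{-\rho}$ and $\De^{-\delta}$. Then the ratios $\De_\nu[S]/\De_\nu$ generate the
algebra $\A=\C[U^V]\otimes\A_C$.
\end{lemma}
\begin{proof}
Let $\U_p$ be the coordinate ring of the $p$-th factor of $U^V$. It is generated by ratios of Pl\"ucker coordinates along the initial
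side of $p$. Together with (5), this shows that the ratios generate an algebra containing $\A$. For the opposite inclusion, it suffices
to show that $\A$ contains all $\ell_p(\nu)$ and is stable under all fields $\d_{q,j}$.

The ring $\U_p$ is stable under the fields $\d_{p,i}$. It is generated by the functions $\ell_p(\nu)$, for $\nu$ on the initial side,
and by their iterated derivatives along these fields. Walking around $p$ and using the first identity in (5), we get
$\ell_p(\nu)\in\U_p+\A_C$ for all $\nu$. Hence, $\U_p\otimes\A_C$ is stable under the fields $\d_{p,i}$. For $q\ne p$, the field
$\d_{q,j}$ commutes with them and takes $\ell_p(\nu)$ into $\A_C$. Therefore, it takes $\U_p$ into $\U_p\otimes\A_C$.
\end{proof}

Let $X_\Sigma\supset\T$ be the toric variety of $\Sigma$. Our convention is that $\De^{-\chi}$ is regular along the orbit $O_K$ of a
cone $K$ if $\chi\ge0$ on $K$.

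\begin{prop}\label{p.comp}
There is a projective $G^V$-equivariant compactification $Y$ of $Y^\circ$ with equivariant maps $Y\to\P(M_\nu^*)$ such that the open set
$Y_0=\{\De_\nu\ne0\mbox{ in }\P(M_\nu^*)\mbox{ for all }\nu\}$ meets all orbits, and Lemma \ref{l.coord} extends to an isomorphism
$Y_0\simeq U^V\times X_\Sigma$.
\end{prop}
\begin{proof}
The support of $\Sigma$ is $C$. Its maximal cones are the domains of linearity of a convex function, the sum of the absolute values of the
cutting forms. Hence, $X_\Sigma$ is projective over $\Spec\A_C$, and finitely many monomials $\De^\chi$ embed it as a closed subvariety of a
projective space over $\Spec\A_C$. After multiplying them by a common monomial, we may assume that their exponents are nonnegative. Let $L$
be the $G^V$-module generated by them. Define $Y$ as the closure of the image of $Y^\circ$ in $\prod_\nu\P(M_\nu^*)\times\P(L^*)$.

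By Lemma \ref{l.algebra}, $\Spec\A$ is a closed subvariety of the affine chart of $\prod\P(M_\nu^*)$ where all $\De_\nu\ne0$. By the same
lemma, every element of $L$ is an $\A$-linear combination of the chosen monomials. So $U^V\times X_\Sigma$ is embedded as a closed subvariety
in the product of this chart with $\P(L^*)$, and it coincides with $Y_0$.

For any $y\in Y$ and any $\nu$, the condition $\De_\nu(gy)\ne0$ defines a nonempty open subset of $G^V$. Hence, the translates of $Y_0$ cover
$Y$. The map $Y^\circ\to Y$ is an open embedding over $Y_0$, and so it is an open embedding everywhere.
\end{proof}

The irreducible components of $Y\setminus Y^\circ$ are $G^V$-invariant and correspond to the rays of $\Sigma$. A cone is determined by its rays.
So $Y$ is the union of invariant strata $Y_K$, $K\in\Sigma$, with $Y_K\cap Y_0=U^V\times O_K$.

\subsection{Fixed points}
In a regular compactification of a reductive group, all torus fixed points lie in closed orbits. This fails for $Y$, and the flat rhombi account
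for the additional points.

For a labelling $I$, put $\De_{I,\nu}=\De_\nu[(I_p(\nu))_p]$, and define the monomials $\De_I^\chi$ as before. For $t\in T$, we have
$$\De_I^{-\chi}(ty)=t^{\chi(z_I)}\De_I^{-\chi}(y). \eqno(6)$$

\begin{prop}\label{p.fixed}
The $T$-fixed points of $Y$ are in bijection with the labelled chambers $(K,I)$. At the point $y$ corresponding to $(K,I)$ the following holds.

1) The ratios $\De_\nu[S]/\De_{I,\nu}$ are regular, and those different from $1$ vanish. The function $\De_I^{-\chi}$ is regular if $\chi\ge0$ on $K$.

2) The local term of $c_*(Y^\circ)$ equals $\gamma_K(z_I)\prod_{\theta\in\Theta_I}(1+\theta)/\theta$.
\end{prop}
\begin{proof}
Let $K\in\Sigma$, and let $F$ be the smallest face of $C$ containing $K$.

{\em Step 1. If $Y_K$ contains a fixed point $y$, then $F$ is simple.} The image of $y$ in each $\P(M_\nu^*)$ is a coordinate point. In particular,
it is a decomposable tensor. The same is true for a translate $gy\in Y_0$. For a decomposable tensor,
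$\De_\nu\,\d_{q,j}\d_{p,i}\De_\nu=\d_{q,j}\De_\nu\,\d_{p,i}\De_\nu$ whenever $q\ne p$. By (5), all $\De^{-\delta}$ vanish at $gy$. So no $\delta$
vanishes identically on $K$.

{\em Step 2. If $F$ is simple, then $Y_K$ maps to a variety of subspaces.} By Lemma \ref{l.algebra}, the subspaces $W_p(\nu)$ extend regularly to
$Y_0$, with values in the big cells, and their inclusions persist. On $Y_K\cap Y_0$ all $\De^{-\delta}$ vanish. The fields $\d_{q,j}$ are tangent
to $Y_K$. By (5), for $q\ne p$ they annihilate the restriction of $\ell_p(\nu)$ and of its iterated derivatives along the fields $\d_{p,i}$. Hence,
they annihilate the restrictions of all Pl\"ucker ratios of $W_p(\nu)$. Applying to $\De_\nu$ the fields at the vertices of the cell in turn, we see
that the image of a point of $Y_K\cap Y_0$ in $\P(M_\nu^*)$ is the tensor product of the Pl\"ucker vectors of the $W_p(\nu)$. Thus the $W_p(\nu)$
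extend to $G^V$-equivariant maps from $Y_K$ to Grassmannians.

Let $\rho$ be a rhombus of type $p$ with short diagonal $\nu\nu'$. Both $W_p(\nu)$ and $W_p(\nu')$ lie in the pencil bounded by the subspaces at the
other two nodes. Over $Y_0$, the ratio $\ell_p$ is an affine coordinate on the part of this pencil in the big cell. So by (5), $W_p(\nu)\ne W_p(\nu')$
at a point of $Y_K$ exactly when $\rho$ is flat.

Let $Q_F$ be the variety of all collections of subspaces $W_p(\nu)$ that satisfy the two conditions in the definition of a labelling. We have obtained
an equivariant map $\beta:Y_K\to Q_F$. The fixed points of $Q_F$ are the collections of coordinate subspaces, that is, the labellings.

{\em Step 3. The structure of $Q_F$.} For each $p$, start from the flag on its initial side and go through the cells around $p$. In a cell $\{p,q,r\}$
entered through the side $\{p,q\}$, add the nodes in order of increasing $\nu_r$, and for equal $\nu_r$ in order of increasing $\nu_p$. Each new node with
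$\nu_p>0$ completes one rhombus of type $p$. The new subspace either equals the preceding one, or is any other member of the pencil. So $Q_F$ is a tower
of affine line bundles, one for each flat rhombus, over a product of flag varieties. The $s$-th basis vector of $(\C^n)^*$ at the vertex $p$ has weight
$-a_{p,s}$. Hence, the tangent weights of $Q_F$ at $I$ are exactly $\Theta_I$.

The open subset of $Q_F$ where all subspaces lie in the big cells is the product of $U^V$ and a torus. The coordinates on this torus are the differences
$\ell_p(\nu)-\ell_p(\nu')$ for the flat rhombi. The preimage of this subset under $\beta$ is $U^V\times O_K$. If $K$ is a chamber, then (5) and Lemma
\ref{l.flat} show that $\beta$ is an isomorphism over this subset. Its translates cover $Q_F$, so $\beta$ is an isomorphism.

{\em Step 4. Only chambers contain fixed points.} Let $y\in Y_K$ be fixed, and put $I=\beta(y)$. The image of $y$ in $\P(M_\nu^*)$ is the coordinate point
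where only $\De_{I,\nu}$ is nonzero. Choose $g$ with $gy\in Y_0$. Then $\De_I^{-\chi}$ differs from $\De^{-\chi}\circ g$ by a unit at $y$. This proves 1).
If $\chi$ vanishes on $K$, then $\De_I^{-\chi}$ is a unit at the fixed point $y$, so $\chi(z_I)=0$ by (6). By Lemma \ref{l.nonzero}, no cutting form vanishes
on $K$. Hence, $K$ has full dimension in $F$. Together with Step 3, this gives the bijection.

{\em Step 5. The local term.} Choose a complement to the lattice of integer forms vanishing on $K$. The functions $\De_I^{-\chi}$, with $\chi$ in this complement
and $\chi\ge0$ on $K$, map a neighborhood of $y$ to $X_K$. Choose also $T$-semiinvariant functions that vanish at $y$ and restrict to local coordinates on $Y_K$.
Together they give an equivariant map from an invariant neighborhood of $y$ to $T_yY_K\times X_K$.

By Proposition \ref{p.comp}, $Y$ is isomorphic near $y$ to $Y_K\times X_K$, and our monomials are the monomials on the second factor multiplied by units. So the
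chosen functions generate the maximal ideal of $y$. The induced map of complete local rings is a surjection of domains of equal dimension. Hence, our map is
\'etale at $y$. Near $y$, the set $Y^\circ$ is the preimage of the open orbit of $X_K$. Now 2) follows from (a), (b), (c), formula (6) and Step 3.
\end{proof}

\section{Chern classes}\label{s.chern}
This section computes the class of a universal equation of the form $ADB=0$.

Fix $r,r'$ and $N\ge r+r'$. Let $A$ be an $r\times N$ matrix and $B$ an $N\times r'$ matrix, both of full rank. The row space of $A$ and the column space of $B$ give
a point of a product $P$ of two Grassmannians. For $J\subset[N]$, let $\Om_J$ be the Schubert cell of the subspaces whose projection to the first $l$ coordinates has
dimension $|J\cap[l]|$ for all $l$. Given characters $u_l,v_l$ of $T$, let $t\in T$ act on $P$ by $(A,B)\mapsto(At^{-v},t^uB)$. Here $t^u$ and $t^{-v}$ are diagonal
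matrices. Put
$$\kappa=\sum_{J'\cap J=\emptyset}c_*(\Om_{J'}\times\Om_J),\qquad |J'|=r,\quad|J|=r'.$$

\begin{prop}\label{p.split}
Let $X$ be a $T$-variety, and let $X^\circ\subset X$ be a smooth dense invariant open subset. Let $D=\diag(d_1,\ldots,d_N)$, where the $d_l$ are invertible functions on
$X^\circ$ with $d_l(tx)=t^{v_l-u_l}d_l(x)$. Suppose that all ratios $d_{l+1}/d_l$ are regular on $X$. Then in $X\times P$
$$c_*\bigl(\{(x,A,B):x\in X^\circ,\ AD(x)B=0\}\bigr)=c_*(X^\circ)\times\kappa.$$
For several such equations, each with its own factor $P$, the class of their common solution set is the external product of $c_*(X^\circ)$ and the corresponding classes
$\kappa$.
\end{prop}
\begin{proof}
Put $D_\tau=D\cdot\diag(\tau,\tau^2,\ldots,\tau^N)$, and let $W_\tau\subset X^\circ\times P$ be given by $AD_\tau B=0$. The variety $W_1$ is smooth, being a product of
$X^\circ$ and a flag variety. The $W_\tau$ are its translates. By (d), $c_*(W_1)=c_*(\psi)$, and it remains to find $\psi$.

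Let $b$ be lower unitriangular. The matrix $D_\tau bD_\tau^{-1}$ is regular on $X\times\C$ and equals $1$ at $\tau=0$. So
$$(A,B)\mapsto(AD_\tau bD_\tau^{-1},\ b^{-1}B)$$
is an automorphism of $X\times P\times\C$ over $X\times\C$. It preserves the family $W_\tau$, and at $\tau=0$ it is $(A,B)\mapsto(A,b^{-1}B)$. For upper unitriangular $b$,
use $(A,B)\mapsto(Ab^{-1},D_\tau^{-1}bD_\tau B)$ in the same way. It follows that $\psi$ is constant on each set $\{x\}\times\Om_{J'}\times\Om_J$.

We evaluate $\psi$ at the point of this set where $A$ and $B$ are coordinate subspaces. The compact torus of unitary diagonal matrices $b$ acts by $(A,B)\mapsto(Ab^{-1},bB)$.
It fixes this point and preserves every $W_\tau$. So the integral over a small invariant ball equals the integral over the fixed locus, which is a ball about $x$ in $X$.
The intersection of $W_\tau$ with this copy of $X$ is $X^\circ$ if $J'\cap J=\emptyset$, and is empty otherwise. The integral of a constructible function over a small closed
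ball equals its value at the center. Thus $\psi$ is the indicator function of $X^\circ\times\bigcup_{J'\cap J=\emptyset}\Om_{J'}\times\Om_J$.

For several equations, use the same $\tau$ in all of them and let the groups act on each factor separately.
\end{proof}

We also need the integrals of the classes of Schubert cells against equivariant lifts of the class of a point. The formulas for these classes are known \cite{KL,RV}. Their
short derivation is included to fix the conventions.

\begin{lemma}\label{l.cells}
On the Grassmannian of $r$-planes in $\C^N$, there are $GL_N$-equivariant lifts $\eta,\eta'$ of the class of a point with the following property. If the diagonal torus acts with
weights $w_1,\ldots,w_N$, then for every $r$-element subset $J$
$$\int\eta\cap[\overline\Om_J]=\det\bigl(\sigma_{j-i}(w_1,\ldots,w_{j-1})\bigr)_{i\in[r],\,j\in J},\qquad
\int\eta'\cap c_*(\Om_J)=\om_J(w).$$
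\end{lemma}
\begin{proof}
Let $E_j$ be the span of the basis vectors with numbers at least $j$. The cell $\Om_J$ is compactified by the tower of projective bundles formed by the flags
$0=B_{r+1}\subset B_r\subset\ldots\subset B_1$ with $\dim B_i=r-i+1$ and $B_i\subset E_{j_i}$. The boundary consists of the divisors $B_i\subset E_{j_i+1}$ and has normal crossings.
The logarithmic tangent bundle has the same Chern class as $\bigoplus_i{\rm Hom}(B_i/B_{i+1},E_{j_i+1}/B_{i+1})$. Put $\xi_i=c_1(B_i/B_{i+1})$. The class of the tower in the variety
of all such flags is $\prod_i\prod_{l<j_i}(w_l-\xi_i)$.

Now push forward to the Grassmannian by localization in the fiber, whose tangent weights are $\xi_i-\xi_{i'}$, $i<i'$. We find that the restriction of $c_*(\Om_J)$ to a coordinate
subspace is the sum of the fractions in (3) over the orderings $\xi$ of the weights of that subspace. So we can take for $\eta'$ the Euler class divided by $\binom Nr$. This also
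shows that $\om_J$ is a polynomial.

Let $\zeta_i=-\xi_i$ be the Chern roots of the dual tautological bundle. The terms of lowest degree give
$$[\overline\Om_J]=\det\Bigl(\prod_{l<j}(\zeta_i+w_l)\Bigr)_{i\in[r],\,j\in J}\Big/\prod_{i<i'}(\zeta_{i'}-\zeta_i).$$
By the Cauchy--Binet formula, this is a combination of the Schur polynomials in $\zeta$ whose diagrams fit in the $r\times(N-r)$ rectangle. The coefficient of the constant one is the
determinant in the statement. These Schur polynomials form a basis of the $GL_N$-equivariant cohomology of the Grassmannian over that of a point. Take for $\eta$ the element of the
Poincar\'e dual basis that corresponds to $1$.
\end{proof}

Let $r=r'=n$. The codimension of $\Om_{J'}\times\Om_J$ is $\sum_{j\in J'}j+\sum_{j\in J}j-n(n+1)$. For disjoint $J',J$ it is at least $n^2$, with equality exactly when $J'\cup J=[2n]$.
Let $\kappa_0$ be the codimension $n^2$ term of $\kappa$. The weights of the two Grassmannians are $-v$ and $u$. Changing $v$ to $-v$ in the determinant for $J'$ produces the sign
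$(-1)^{\sum_{j\in J'}j-n(n+1)/2}$, which is the sign in the Laplace expansion of $\Phi$. Hence,
$$\int_P(\eta\times\eta)\cap\kappa_0=\Phi(u,v),\qquad
\int_P(\eta'\times\eta')\cap\kappa=\sum_{J'\cap J=\emptyset}\om_{J'}(-v)\,\om_J(u). \eqno(7)$$

\section{Proof of Theorems \ref{t.count} and \ref{t.euler}}\label{s.proof}
We first rewrite (1) as a system on $Y^\circ$. For a relation $R=(e_1,\ldots,e_s)$, let $P_R$ be the variety $P$ of Section \ref{s.chern} with $N=sn$ and $r=r'=n$. Split $A$ and $B$ into
square blocks, and consider the equation
$$A\,\diag(y_{e_1},\ldots,y_{e_s})\,B=A_1y_{e_1}B_1+\ldots+A_sy_{e_s}B_s=0. \eqno(8)$$
From now on, put $P=\prod_RP_R$. Let $\I\subset Y^\circ\times P$ be given by the equations (8) for all relations. It is a bundle of products of flag varieties over $Y^\circ$. So it is smooth
and irreducible of dimension $\dim P+(d-m)n^2$.

\begin{lemma}\label{l.fiber}
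A generic fiber of $\I\to P$ is isomorphic to the solution set $Z$ of a generic system {\em(1)}.
\end{lemma}
\begin{proof}
For the first occurrence $e$ of each unknown $x_j$, put $y_e=\alpha_ex_j\beta_e$ with generic matrices $\alpha_e,\beta_e$. The relations of the second kind then say that $y_e=\alpha_ex_j\beta_e$
for every occurrence $e$ of $x_j$, with independent generic $\alpha_e,\beta_e$. The matrix of the edge of a monomial is the product of the matrices $y_e^{\pm1}$ over its letters. So the relations
of the first kind become a system (1). Each of its coefficients is a product of two of the matrices $A_i$, $B_i$, $\alpha_e^{\pm1}$, $\beta_e^{\pm1}$, and no matrix is used twice. Hence, the
coefficients are generic.
\end{proof}

In particular, $Z$ is empty or smooth of dimension $(d-m)n^2$. The direct image of $c_*(\I)$ under the proper map $Y\times P\to P$ is $\chi(Z)[P]$ plus terms of smaller dimension. Let
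$\eta_P$ and $\eta'_P$ be the products of the classes $\eta$ and $\eta'$, respectively, over all Grassmannians in $P$. Then in ordinary homology
$$\chi(Z)=\int_{Y\times P}\eta'_P\cap c_*(\I),\qquad\mbox{and}\qquad
|Z|=\int_{Y\times P}\eta_P\cap[\overline{\I}]\quad\mbox{if }m=d. \eqno(9)$$

We compute these integrals equivariantly. For $e=(p,q)$, an element $t\in T$ takes $y_e$ to $t_py_et_q^{-1}$. Let it take the corresponding blocks $A_i$ and $B_i$ to $A_it_p^{-1}$ and $t_qB_i$,
and let it act trivially on the blocks of empty edges. Then $\I$ is invariant. The equivariant versions of the integrals (9) are polynomials in the variables $a_{p,s}$ with the constant terms
$\chi(Z)$ and $|Z|$. The second polynomial is homogeneous of degree zero.

Let $y\in Y$ be the fixed point of a labelled chamber $(K,I)$, and let $e=(p,q)$ be an edge. The minors of order $j$ of $y_e$ are, up to sign, the functions $\De_{\nu^j}[S]/\De_{\nu^0}$. Their
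columns are $S_q$, and their rows are $[n]\setminus S_p$. Order the columns of $y_e$ as they enter $I_q(\nu^j)$ when $j$ grows, and order the rows as they leave $I_p(\nu^j)$. The leading principal
minors of the reordered matrix are $\pm\De_{I,\nu^j}/\De_{\nu^0}$. Its Gauss decomposition is therefore
$$b^-\cdot\diag\bigl(\pm\De_I^{\la^e_1},\ldots,\pm\De_I^{\la^e_n}\bigr)\cdot b^+,$$
where the entries of the unitriangular matrices $b^\pm$ are of the form $\pm\De_{\nu^j}[S]/\De_{I,\nu^j}$. By Proposition \ref{p.fixed}, the matrices $b^\pm$ are regular near $y$ and equal $1$ at $y$.

For each relation $R$, do this for all its edges, and arrange the $N$ diagonal entries in decreasing order of their slopes on $K$. We get a diagonal matrix $D_R=\diag(d_1,\ldots,d_N)$. By (6),
$d_l(tx)=t^{v_l-u_l}d_l(x)$, where $(u_l,v_l)$ are the pairs of Subsection \ref{ss.label}. By Proposition \ref{p.fixed}, the ratios $d_{l+1}/d_l$ are regular at $y$. Choose an invariant open
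neighborhood $X$ of $y$ that contains no other fixed point and on which all these functions are regular. Shrink it so that the $d_l$ are invertible on $X^\circ=X\cap Y^\circ$.

Absorbing the matrices $b^-$ into $A$ and the matrices $b^+$ into $B$ defines an equivariant automorphism of $X\times P$. It is the identity on $\{y\}\times P$, so it does not change local terms.
After the above reordering of coordinates, it takes $\I$ to the variety given by the equations $AD_RB=0$, and $T$ acts on $P_R$ as in Section \ref{s.chern}. By Propositions \ref{p.split} and
\ref{p.fixed}, the local term of $c_*(\I)$ at $y$ is
$$\gamma_K(z_I)\prod_{\theta\in\Theta_I}\frac{1+\theta}{\theta}\ \prod_R\kappa_R,$$
where $\kappa_R$ is the class $\kappa$ on $P_R$. Its top-dimensional part is the local term of $[\overline{\I}]$. This part is obtained by replacing each $1+\theta$ by $1$ and each $\kappa_R$ by its
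term $\kappa_0$.

The classes $\eta$ and $\eta'$ are $GL_N$-equivariant, so the reordering of coordinates does not affect them. We now integrate the local terms using (7) and sum over all fixed points. The first integral
in (9) becomes (4), and the second becomes (2). This proves both theorems. \qed

\medskip
{\bf Remark.} Let $\pi$ be an $N$-dimensional representation of $G^s$, and let $e_1,\ldots,e_s$ be the edges of distinct nonempty monomials. An equation of the system may be replaced by
$A\,\pi(y_{e_1},\ldots,y_{e_s})\,B=0$, with generic $A$ and $B$ of sizes $r\times N$ and $N\times r'$, where $r+r'\le N$. The slopes and the pairs of this relation are obtained by evaluating the weights of
$\pi$ on the slopes and the pairs of the edges. Add to the cutting forms the differences of the slopes of distinct weights. They do not vanish at $z_I$, since the forms $\la^{e_i}_j(z_I)$ are linearly
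independent. Now apply $\pi$ to the Gauss decompositions, and the proof goes through unchanged. The determinant $\Phi_R$ then has $r$ rows in $v$, $r'$ rows in $u$ and $r+r'$ columns, and in $\Psi_R$ we
take $|J'|=r$ and $|J|=r'$. The condition $m=d$ becomes $\sum rr'=dn^2$, the sum being taken over the equations. A generic hyperplane section for a representation $\pi_0$ of $G$ is the case where
$r=r'=1$ and $\pi$ is the sum of $\dim\pi_0$ copies of $\pi_0$ and the trivial representation.

\end{document}
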